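\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dia}{\diamondsuit}

\begin{document}
\title{Subgroup growth of lattices via the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lubotzky and Nikolov on the congruence subgroup growth of arithmetic groups. The upper bound is proved for all Lie types at once. Sylow theory, the transfer and Jordan's theorem take the place of the Larsen--Pink theorem and of the case analysis of classical and exceptional groups. The resulting extremal problem on abelian groups is also solved directly.

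We deduce their formula for the subgroup growth of non-uniform lattices in simple Lie groups of higher rank, now including the group $D_4(\mathbb{C})$.
\end{abstract}

\section{Introduction}

For a group $\Gamma$, write $s_n(\Gamma)$ for the number of its subgroups of index at most $n$. To an irreducible root system $\Phi$ attach the numbers
\[
R=\frac{|\Phi|}{2\rk\Phi},\qquad \gamma=\gamma(\Phi)=\frac{(\sqrt{R(R+1)}-R)^2}{4R^2},
\]
and put $\lambda(n)=(\log n)^2/\log\log n$. The \emph{type} of a simple group is the root system of a simple factor of its Lie algebra over an algebraically closed field.

\begin{theorem}\label{t1}
Let $\cH$ be a connected linear simple Lie group of type $\Phi$ and real rank at least $2$. Every non-uniform lattice $\Gamma$ of $\cH$ satisfies
\[ \lim_{n\to\infty}\frac{\log s_n(\Gamma)}{\lambda(n)}=\gamma(\Phi). \]
\end{theorem}

Lubotzky and Nikolov \cite{LN} proved this for all $\cH$ except $D_4(\mathbb{C})$, where they needed the Generalized Riemann Hypothesis (GRH). They deduced it from a theorem on congruence subgroups, and the purpose of this paper is to give a simpler proof of that theorem.

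Let $k$ be a number field with ring of integers $\cO$, and let $G\le\GL_{n_0}$ be a connected, simply connected, absolutely simple $k$-group of type $\Phi$. Let $S$ be a finite set of places containing the archimedean ones, such that $\prod_{v\in S}G(k_v)$ is not compact. Put $\Gamma=G(\cO_S)$, and let $C_n(\Gamma)$ count the congruence subgroups of index at most $n$. Denote the upper and lower limits of $\log C_n(\Gamma)/\lambda(n)$ by $\alpha_+(\Gamma)$ and $\alpha_-(\Gamma)$.

\begin{theorem}\label{t2} With this notation:

\textbf{A.} $\alpha_+(\Gamma)\le\gamma(\Phi)$.

\textbf{B (1).} If GRH holds then $\alpha_-(\Gamma)\ge\gamma(\Phi)$, so that $\alpha_\pm(\Gamma)=\gamma(\Phi)$.

\textbf{B (2).} GRH is not needed if $G$ becomes an inner form over a Galois extension $E\supseteq k$ of $\Q$ whose group has an abelian subgroup of index at most $4$, or has order less than $42$, or embeds in $S_3\wr C_2$.
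\end{theorem}

Apart from the last alternative in \textbf{B (2)}, this is \cite[Theorem 2]{LN}. It also gives the conditional result \cite[Theorems 3 and 11]{LN}:

\begin{theorem}\label{t3}
Let $\cH$ be a finite product of non-compact simple groups of type $\Phi$ over local fields of characteristic $0$, of total rank at least $2$. Assume GRH and Serre's conjecture on the finiteness of the congruence kernel. Then $\log s_n(\Gamma)/\lambda(n)\to\gamma(\Phi)$ for every irreducible lattice $\Gamma$ of $\cH$.
\end{theorem}

The order of magnitude of $\log C_n(\Gamma)$ was found by Lubotzky \cite{Lu}. Goldfeld, Lubotzky and Pyber \cite{GLP} obtained the constant for $\mathrm{SL}_2$ and the lower bound for split groups. The main difficulty is part \textbf{A}, whose proof in \cite{LN} has three components:

(a) a bound for the abelian quotients of subgroups of finite groups of Lie type, proved with the theorems of Larsen--Pink and Borel--Tits, a separate argument for each family of classical groups, and the tables of Liebeck, Saxl and Seitz;

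(b) a reduction to abelian groups, again using the Larsen--Pink theorem;

(c) the solution of an extremal problem on abelian groups, quoted from \cite[Theorem 5]{GLP}.

The later work \cite{BL} follows the same proof, and we know of no shorter one. We keep this plan and give a new argument for each component. No result of \cite{LN} or \cite{GLP} is used in our proof of part \textbf{A}.

Component (a) is replaced by the next theorem. Here $q$ is a power of a prime $p$, and $Y^\dia$ is the largest abelian quotient of $Y$ of order prime to $p$. For an abelian group $A$ we write $A^e$ for its subgroup of $e$-th powers.

\begin{theorem}\label{t4}
Let $\bG\le\GL_D$ be a connected semisimple group over $\F_q$ whose absolute root system is a union of copies of $\Phi$. There are positive integers $c,e$, depending only on $D$, with the following property. For every $Y\le\bG(\F_q)$ there is an $\F_q$-torus $\bT\le\bG$, of dimension $s\ge0$ say, such that
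\[ (Y^\dia)^e \text{ is a section of } \bT(\F_q)\qquad\text{and}\qquad [\bG(\F_q):Y]\ge q^{Rs}/c. \]
\end{theorem}

The idea is to look only at the part of the index prime to $p$. The transfer shows that $Y^\dia$ is nearly covered by semisimple elements whose conjugacy classes in $Y$ have size a bounded multiple of a power of $p$. Passing to their centralizers hardly changes $|Y|_{p'}$. After boundedly many steps we are in a reductive subgroup whose centre accounts for $Y^\dia$, and it remains to count roots.

Component (c) is replaced by the following variant of \cite[Theorem 5]{GLP}.

\begin{theorem}\label{t5}
Fix $R\ge1$ and positive integers $h,D$. For each $p$ in a finite set of primes let $A_p$ be a section of $(\Z/(p^h-1)\Z)^{s_p}$, where $0\le s_p\le D$. Then the number of subgroups $B$ of $A=\prod_pA_p$ with
\begin{equation}\label{budget}
\log[A:B]+R\sum_ps_p\log p\le x
\end{equation}
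is at most $\exp\big((\gamma+o(1))x^2/\log x\big)$ as $x\to\infty$. The term $o(1)$ depends only on $x,R,h,D$.
\end{theorem}

Section \ref{s2} derives Theorem \ref{t2}\textbf{A} from Theorems \ref{t4} and \ref{t5}, which are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} gives the lower bound, by the construction of \cite{GLP}. Section \ref{s6} passes to lattices as in \cite{LN}.

\section{The upper bound: reduction to Theorems \ref{t4} and \ref{t5}}\label{s2}

\subsubsection*{Notation}

Logarithms are natural; the limits above do not depend on the base. We put $x=\log n$ and $L=\log x$, and call a factor \emph{negligible} if it is $\exp(o(x^2/L))$.

For a finite group $X$, let $d(X)$ be its least number of generators and $X^+$ the subgroup generated by its $p$-elements. For a positive integer $a$, we write $a_\ell$ for its $\ell$-part and $a_{\ell'}=a/a_\ell$.

If $A\le X$ is abelian, the transfer $V_X:X\to A$ is a homomorphism with the following properties \cite[IV.1]{Hu}:

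(T1) $V_X(y)\equiv y^{[X:A]}$ modulo the derived group $X'$;

(T2) $V_X(z)=z^{[X:A]}$ if $z\in A$ is central in $X$;

(T3) $V_X(X)\le V_M(M)$ if $A\le M\le X$, by transitivity.

\subsubsection*{Linear groups}

In the next two lemmas, ``bounded'' means bounded in terms of $D$.

\begin{lemma}\label{sylow}
There is a positive integer $f=f(D)$ such that for every prime $\ell\ne p$ and every $\ell$-subgroup $U$ of $\GL_D(\F_q)$:

(i) $U$ has an abelian normal subgroup of index dividing $f$, and $d(U)\le f$;

(ii) $[N(U):C(U)]_{\ell'}$ divides $f$, where the normalizer and centralizer are taken in $\GL_D(\F_q)$.
\end{lemma}

\begin{proof}
Over $\overline{\F}_q$ the group $U$ is monomial, so it has a diagonal normal subgroup of index dividing $D!$. This gives (i). If $\ell>D$ then $U$ is diagonal, and $N(U)/C(U)$ permutes faithfully the at most $D$ characters of $U$ which occur. If $\ell\le D$ then, by the Burnside basis theorem, $|\mathrm{Aut}\,U|_{\ell'}$ divides the bounded number $|\GL_{d(U)}(\F_\ell)|$.
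\end{proof}

\begin{lemma}\label{linear}
Let $Y\le\GL_D(\Z/p^a\Z)$. Then:

(i) $Y/Y^+$ has an abelian normal subgroup of bounded index;

(ii) $d(Y)$ is bounded;

(iii) $|Z(X)|_{p'}$ is bounded for every quotient $X$ of $Y^+$.
\end{lemma}

\begin{proof}
The kernel of reduction modulo $p$ is a $p$-group, and its subgroups need at most $2D^2$ generators \cite[\S5.1]{DDMS}. So for (i) and (ii) we may take $a=1$.

Let $P$ be a Sylow $p$-subgroup of $Y$. By the Schur--Zassenhaus theorem $N_Y(P)=P\rtimes J$. Since $p\nmid|J|$, the group $J$ embeds in $\GL_D(\mathbb{C})$. By Jordan's theorem it has an abelian normal subgroup of bounded index, which needs at most $D$ generators. The Frattini argument gives $Y=Y^+J$, and (i) follows. (This part is well known; compare \cite[Theorem C]{No}.)

As $|Y|\le p^{D^2}$ we have $d(P)\le D^2$, so $d(N_Y(P))$ is bounded. By Sylow's theorem, each index in a chain of subgroups from $N_Y(P)$ to $Y$ is $1$ modulo $p$. Such a chain therefore has at most $D^2$ proper steps, which proves (ii).

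For (iii) let $\ell\ne p$. By Lemma \ref{sylow}, a Sylow $\ell$-subgroup of $X$ has an abelian subgroup $A$ of index dividing $f$. We may enlarge $A$ to contain the $\ell$-part of $Z(X)$. The transfer $X\to A$ is trivial because $X=X^+$. By (T2), $z^f=1$ for every central $\ell$-element $z$. Now apply (ii) to the preimage of $Z(X)$ in $Y^+$.
\end{proof}

\subsubsection*{The reductions}

For the rest of this section, constants may depend on $k$ and on $G\le\GL_{n_0}$. A $\Z$-basis of $\cO$ embeds the restriction of scalars $\bG=\mathrm{R}_{k/\Q}G$ in $\GL_D$, where $D=n_0[k:\Q]$. Put
\[ K_p=\bG(\Z_p)=\prod_{v\mid p}G(\cO_v),\qquad K=\prod_pK_p, \]
and let $K_p(m)$ and $K(m)$ be the kernels of reduction modulo $m$. By strong approximation \cite[Theorem 7.12]{PR}, the congruence completion of $\Gamma$ is a quotient of $K$. Hence $C_n(\Gamma)\le s_n(K)$, where in a profinite group we count open subgroups.

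For all but finitely many $p$ we have $K_p/K_p(p)=\bG_p(\F_p)$, where $\bG_p\le\GL_D$ is a simply connected semisimple $\F_p$-group whose root system is a union of copies of $\Phi$. Call these primes \emph{good} and the others \emph{bad}. For good $p$ the group $\bG_p(\F_p)$ is generated by $p$-elements \cite[Theorem 12.4]{St}, so $K_p$ is generated by its pro-$p$ subgroups.

We need only a weak form of the ``level versus index'' lemma of \cite{Lu}.

\begin{lemma}\label{level}
An open subgroup $H\le K$ of index $\nu$ contains $K(m)$ for some $m=O(\nu^5)$.
\end{lemma}

\begin{proof}
Let $\nu_p=p^a$. The group $K_p(p^2)$ is a normal pro-$p$ subgroup of $K$, so $H$ meets it in a subgroup of index dividing $p^a$. Thus $H$ contains the $p^a$-th powers of its elements.

Every $g\in K_p(p^{a+2})$ is such a power, namely of $\exp(p^{-a}\log g)$. This matrix lies in $\bG$: a polynomial vanishing on $\bG$, evaluated at $\exp(\tau\log g)$, is a power series in $\tau$ which converges on $p^{-a}\Z_p$ and vanishes on $\Z$, hence identically. Therefore $H\ge K_p(p^{a+2})$.

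Now let $p$ be good and prime to $\nu$. If $H$ projects onto $K_p$, then $H\cap K_p$ is normal in $K_p$ of index prime to $p$, so it equals $K_p$. Otherwise the projection has index at least $p$, since a pro-$p$ group acts trivially on fewer than $p$ points. The primes of this second kind thus have product at most $\nu$. Take for $m$ the product of the numbers $p^2\nu_p$ over these primes, the bad primes and the primes dividing $\nu$.
\end{proof}

It therefore suffices to show that $\log s_n(Q)\le(\gamma+o(1))x^2/L$, uniformly for the groups
\[ Q=K/K(m)=\prod_{p\mid m}Q_p,\qquad m=O(n^5). \]
Here $\log|Q|=O(x)$, and the number $t$ of factors is $O(x/L)$ because $t!\le m$. By Lemma \ref{linear}(ii), a subgroup of a product of $j$ of the factors needs $O(j)$ generators. Let $H\le Q$ have index at most $n$.

\medskip\noindent\textbf{Step 1.}
Call a prime \emph{crowded} if it divides the orders of more than $x/L^2$ of the factors. As $\log|Q|=O(x)$, there are $O(L^2)$ crowded primes. Write $Q=Q'\times Q''$, where $Q''$ is the product of the $Q_p$ with $p$ bad or crowded. Then $H$ is generated by $H\cap Q'$ and $O(L^2)$ further elements, so
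\[ s_n(Q)\le|Q|^{O(L^2)}s_n(Q'). \]
The first factor is negligible. We replace $Q$ by $Q'$; from now on every $p$ indexing a factor is good and not crowded.

\medskip\noindent\textbf{Step 2.}
There are $|Q|^{O(1)}$ choices for the projections $Y_p\le Q_p$ of $H$. Fix them and put $Y=\prod_pY_p$.

The group $\bar Y_p=Y_p/Y_p^+$ does not change when $Y_p$ is replaced by its image in $\bG_p(\F_p)$. By Lemma \ref{linear}(i), this image has a normal subgroup $Y_p^0$ of bounded index such that $(Y_p^0)^\dia$ is a normal subgroup of bounded index in $\bar Y_p$. Apply Theorem \ref{t4} to $Y_p^0$, obtaining a torus of dimension $s_p\le D$, and put $A_p=((Y_p^0)^\dia)^e$. By Lemma \ref{linear}(ii), $A_p$ is still an abelian normal subgroup of bounded index in $\bar Y_p$.

An $\F_p$-torus of dimension $s\le D$ splits over $\F_{p^h}$ for some $h=h(D)$, because the finite subgroups of $\GL_s(\Z)$ have bounded order. Consequently
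\begin{equation}\label{local}
A_p\text{ is a section of }(\Z/(p^h-1)\Z)^{s_p},\qquad [Q_p:Y_p]\gg p^{Rs_p}.
\end{equation}
Put $Y^*=\prod_pY_p^+$, $\bar Y=Y/Y^*$ and $A=\prod_pA_p\le\bar Y$.

\medskip\noindent\textbf{Step 3.}
We pass from $H$ to $\bar H=HY^*/Y^*$ by means of the following proposition, proved in Section \ref{p1}.

\begin{proposition}\label{plus}
Fix $p$. Among the subgroups $H\le Y$ projecting onto every factor, at most $|Y_p|^{O(x/L^2)}\exp(O(t))$ have the same product $HY_p^+$.
\end{proposition}

Adjoining $Y_p^+$ changes none of the projections, so we can apply this for each $p$ in turn. The fibres of $H\mapsto\bar H$ have size at most
\[ |Q|^{O(x/L^2)}\exp(O(t^2))=\exp(O(x^2/L^2)), \]
which is negligible.

\medskip\noindent\textbf{Step 4.}
We pass from $\bar H$ to $B=\bar H\cap A$. The loss is again negligible, by the next proposition, proved in Section \ref{p2}.

\begin{proposition}\label{meet}
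At most $|A|^{O(1)}\exp(O(t^2))$ subgroups $\bar H\le\bar Y$ have the same intersection with $A$.
\end{proposition}

\noindent\textbf{Step 5.}
We have $n\ge[Q:Y][Y:H]\ge[Q:Y][A:B]$. By (\ref{local}),
\[ \log[A:B]+R\sum_ps_p\log p\le x+O(t)=(1+o(1))x. \]
Theorem \ref{t5} leaves at most $\exp((\gamma+o(1))x^2/L)$ choices for $B$. This proves Theorem \ref{t2}\textbf{A}. \qed

\subsection{Proof of Proposition \ref{plus}}\label{p1}

Let $H_1$ be the projection of $H$ to the product of the factors other than $Y_p$. Put $H_0=H\cap Y_p\lhd Y_p$ and $X=Y_p/H_0$. By Goursat's lemma,
\[ H=\{(g,y)\in H_1\times Y_p:\ \phi(g)=yH_0\} \]
for an epimorphism $\phi:H_1\to X$. There are $|Y_p|^{O(1)}$ choices for $H_0$; fix one. Then $HY_p^+$ determines $H_1$, and it determines $\phi$ modulo $X^+$.

Let $N=H_1^+$, so that $\phi(N)=X^+$. The group $N$ lies in the product of the factors of order divisible by $p$. Since $p$ is not crowded, $d(N)=O(x/L^2)$. So there are $|Y_p|^{O(x/L^2)}$ choices for $\phi|_N$; fix one.

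Suppose that $\phi$ and $\psi$ agree on $N$ and agree modulo $X^+$. For $g\in H_1$, the elements $\phi(g)$ and $\psi(g)$ act in the same way by conjugation on $\phi(N)=X^+$. Hence $\xi(g)=\psi(g)\phi(g)^{-1}$ lies in $Z(X^+)$, and $\xi$ is a $1$-cocycle of $H_1/N$ with values in $Z(X^+)$.

The $p$-component of $\xi$ is a coboundary, as $p\nmid|H_1/N|$. It has at most $|Y_p|$ possibilities. The $p'$-component takes values in a group of bounded order, by Lemma \ref{linear}(iii), and is determined by its values on $O(t)$ generators. It has $\exp(O(t))$ possibilities. \qed

\subsection{Proof of Proposition \ref{meet}}\label{p2}

Fix $B=\bar H\cap A$. The group $F=\bar HA/A$ lies in a product of $t$ groups of bounded order. So $F$ has bounded exponent, its subgroups need $O(t)$ generators, and there are $\exp(O(t^2))$ choices for it. Fix $F$.

Now $\bar H/B$ is a complement to $A/B$ in the fixed group $\bar HA/B$. The number of complements is the number $|Z^1(F,A/B)|$ of $1$-cocycles. The $F$-module $A/B$ has a filtration whose factors $M_p$ are quotients of the modules $A_p$. By left exactness,
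\[ |Z^1(F,A/B)|\le\prod_p|Z^1(F,M_p)|. \]
The kernel $F_p$ of $F\to\bar Y_p/A_p$ has bounded index in $F$ and acts trivially on $M_p$. A cocycle $F\to M_p$ is determined by its values on a transversal of $F_p$, which allow $|A_p|^{O(1)}$ choices, and by its restriction to $F_p$. This restriction is a homomorphism into the subgroup of $M_p$ killed by the exponent of $F$. That subgroup has bounded order, so there are $\exp(O(t))$ such homomorphisms. Multiplying over $p$ gives the result. \qed

\section{Theorem \ref{t4}: subgroups of finite groups of Lie type}\label{s3}

In this section all constants depend only on $D$, and $f$ is as in Lemma \ref{sylow}.

\subsection{The transfer}

\begin{proposition}\label{key}
Let $Y\le\GL_D(\F_q)$ and let $\ell\ne p$ be prime. There is an abelian $\ell$-subgroup $Z\le Y$ such that

(i) the image of $Z$ in $Y^\dia$ contains the $f^3$-th power of every $\ell$-element of $Y^\dia$;

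(ii) $[Y:C_Y(Z)]_{p'}$ divides $f$.
\end{proposition}

\begin{proof}
Take a Sylow $\ell$-subgroup $P$ of $Y$ and an abelian $A\lhd P$ of index dividing $f$. Let $V_Y:Y\to A$ be the transfer, and put
\[ Z=V_Y(Y)^{f^2}. \]
Since $[Y:A]_\ell$ divides $f$, part (i) follows from (T1). Also $Z$ centralizes $A$. So for (ii) it is enough to show that $Z$ centralizes a Sylow $r$-subgroup of $Y$ for each prime $r\ne p,\ell$.

Choose a Sylow $r$-subgroup $U$ such that $P\cap N_Y(U)$ is a Sylow $\ell$-subgroup of $N_Y(U)$; any Sylow $r$-subgroup has such a conjugate. Put
\[ B=A\cap C_Y(U),\qquad M=C_Y(B). \]
Then $M$ contains both $A$ and $U$. By Lemma \ref{sylow}(ii), the index of $P\cap C_Y(U)$ in $P\cap N_Y(U)$ divides $f$. So does the index of $B$ in $P\cap C_Y(U)$. Hence
\begin{equation}\label{f2}
[N_Y(U):B]_\ell\text{ divides }f^2.
\end{equation}

The kernel of $V_M:M\to A$ contains $U$ as a Sylow subgroup. By the Frattini argument, $V_M(M)=V_M(N_M(U))$. This is an abelian $\ell$-group, and by (\ref{f2}) the index of $V_M(B)$ in it divides $f^2$. But $B$ is central in $M$, so $V_M(B)\le B$ by (T2). Finally (T3) gives
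\[ Z\le V_M(M)^{f^2}\le V_M(B)\le B\le C_Y(U).\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Let $W$ be the Weyl group of $\bG$. Consider the connected reductive $\F_q$-subgroups $\bM\le\bG$ of maximal rank. We use two standard facts about them \cite[\S\S2.9, 3.5]{Ca}.

(F1) If $z\in\bM(\F_q)$ is semisimple, then $C_\bM(z)^\circ$ is again such a subgroup, and its index in $C_\bM(z)$ is at most $|W|$.

(F2) If $\bM$ has root system $\Psi$, then $|\bM(\F_q)|_{p'}=\prod_i(q^{d_i}-\epsilon_i)$, where the $\epsilon_i$ are roots of unity and the $d_i$ are positive integers with sum $\rk\bG+|\Psi|/2$. So $|\bM(\F_q)|_{p'}$ equals $q^{\rk\bG+|\Psi|/2}$ up to a bounded factor.

Choose such an $\bM$, of least dimension subject to
\begin{equation}\label{min}
[Y:Y\cap\bM]_{p'}\le(f|W|)^{\dim\bG-\dim\bM}.
\end{equation}
This is possible because $\bG$ itself satisfies (\ref{min}). Put $Y_0=Y\cap\bM$, $\bT=Z(\bM)^\circ$ and $s=\dim\bT$. Note that $[Y:Y_0]_{p'}$ is bounded.

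\medskip\noindent\textbf{The torus.}
Apply Proposition \ref{key} to $Y_0$ and a prime $\ell\ne p$, and let $z\in Z$. If $z$ were not central in $\bM$, then by (F1) the smaller group $C_\bM(z)^\circ$ would also satisfy (\ref{min}). Hence $Z\le Z(\bM)$. As $\ell$ was arbitrary, the image of $Y_0\cap Z(\bM)$ in $Y_0^\dia$ contains $(Y_0^\dia)^{f^3}$.

The image of $Y_0^\dia$ in $Y^\dia$ has index dividing $[Y:Y_0]_{p'}$. Also $[Z(\bM):\bT]$ is bounded, being at most the order of the centre of the derived group of $\bM$. So for a suitable $e=e(D)$, the image of $Y\cap\bT$ in $Y^\dia$ contains $(Y^\dia)^e$. This is the first assertion of the theorem.

\medskip\noindent\textbf{The index.}
Let $\Psi\subseteq\Sigma$ be the root systems of $\bM$ and $\bG$ with respect to a maximal torus of $\bM$. By (\ref{min}) and (F2),
\[
[\bG(\F_q):Y]\ge\frac{|\bG(\F_q)|_{p'}}{|Y|_{p'}}\gg\frac{|\bG(\F_q)|_{p'}}{|\bM(\F_q)|_{p'}}\gg q^{|\Sigma\setminus\Psi|/2}.
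\]
It remains to prove that $|\Sigma\setminus\Psi|\ge2Rs$.

In the Euclidean space spanned by $\Sigma$, let $\pi_\alpha$ be the orthogonal projection on the line through the root $\alpha$. The operator $\sum_{\alpha\in\Sigma}\pi_\alpha$ is symmetric and commutes with $W$, so it is scalar on the span of each irreducible component. Taking the trace shows that the scalar is $|\Phi|/\rk\Phi=2R$. (This identity is classical.) Let $\pi$ be the orthogonal projection on $\Psi^\perp$, a space of dimension $s$. Then
\[
2Rs=\sum_{\alpha\in\Sigma}\operatorname{tr}(\pi\pi_\alpha)=\sum_{\alpha\in\Sigma}\frac{|\pi\alpha|^2}{|\alpha|^2}\le|\Sigma\setminus\Psi|,
\]
as required. \qed

\section{Theorem \ref{t5}: counting in abelian groups}\label{s4}

We may assume that (\ref{budget}) holds for some $B$, so that $\log|A|\le hx$. Put $L=\log x$ and $T=\sum_ps_p$, and fix $0<\varepsilon<1$.

Below $u$ runs over the prime powers greater than $1$, and $\Lambda(\ell^j)=\log\ell$. Write $A$ and $B$ as products of cyclic groups, and let $a_u$ and $b_u$ count the factors of order divisible by $u$. Then $b_u\le a_u\le T$, and
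\[ \log|A|=\sum_u\Lambda(u)a_u,\qquad \log[A:B]=\sum_u\Lambda(u)(a_u-b_u). \]

\noindent\textbf{Step 1: subgroups of a given type.}
As in \cite{GLP}, we count each isomorphism type separately. The type of $B$ is determined by the $b_u$, so there are at most $\prod_u(a_u+1)\le|A|$ types.

The number of subgroups isomorphic to $B$ is at most $|\mathrm{Hom}(B,A)|/|\mathrm{Aut}\,B|$. Comparing cyclic factors gives
\[ \log|\mathrm{Hom}(B,A)|=\sum_u\Lambda(u)b_ua_u,\qquad \log|\mathrm{End}\,B|=\sum_u\Lambda(u)b_u^2. \]
Modulo its radical, $\mathrm{End}\,B$ is a product of matrix rings $\mathrm{M}_j(\F_\ell)$, whose sizes $j$ add up to the number of primary cyclic factors of $B$. In $\mathrm{M}_j(\F_\ell)$ the proportion of units is at least $2^{-j}$. Hence $|\mathrm{Aut}\,B|\ge|\mathrm{End}\,B|/|B|$.

So, up to the factor $|A|^2=\exp(O(x))$, it suffices to bound the exponential of
\[ \sum_u\Lambda(u)\,b_u(a_u-b_u) \]
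for each $B$ satisfying (\ref{budget}).

\medskip\noindent\textbf{Step 2: a common modulus.}
The terms with $a_u\le\varepsilon x/L$ contribute at most
\[ (\varepsilon x/L)\log|A|\le\varepsilon hx^2/L. \]
Since $a_{\ell^j}$ does not increase with $j$, the remaining $u$ are exactly the prime powers dividing a certain integer $M$. Moreover
\[ \log M=\sum_{u\mid M}\Lambda(u)\le\frac{\log|A|}{\varepsilon x/L}\le\frac{hL}{\varepsilon}. \]
Put $g_p=\gcd(M,p^h-1)$. Then
\begin{equation}\label{gp}
\sum_{u\mid M}\Lambda(u)a_u=\log[A:A^M]\le\sum_ps_p\log g_p.
\end{equation}

\noindent\textbf{Step 3: most $p$ are much larger than $g_p$.}
Suppose that $p\le g_px^{1-\varepsilon}$. There are $\tau(M)$ possibilities for the divisor $g=g_p$ of $M$. Given $g$, the congruence $p^h\equiv1\pmod g$ confines $p$ to at most $2h^{\omega(M)}$ residue classes, where $\omega(M)$ is the number of primes dividing $M$. Each class has at most $x^{1-\varepsilon}+1$ members in $[1,gx^{1-\varepsilon}]$.

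Now $2^{\omega(M)}\le\tau(M)$ and $M\le x^{h/\varepsilon}$. By the divisor bound, there are at most $x^{1-\varepsilon+o(1)}$ such primes $p$. For each of them $s_p(\log g_p+L)=O_\varepsilon(L)$. Therefore
\begin{equation}\label{size}
\sum_ps_p\log p\ge\sum_ps_p\log g_p+(1-\varepsilon)TL-o(x).
\end{equation}

\noindent\textbf{Step 4: two squares.}
Put $U=\sum_{u\mid M}\Lambda(u)\big((R+1)a_u-b_u\big)$. By (\ref{budget}), (\ref{gp}) and (\ref{size}),
\[ U+(1-\varepsilon)RTL\le x+o(x). \]
The inequality between the arithmetic and geometric means gives
\[ TU\le\frac{(1+o(1))x^2}{4(1-\varepsilon)RL}. \]
Next, $4R\gamma=(\sqrt R+\sqrt{R+1})^{-2}$, and for all $a,b$ we have
\[
a\big((R+1)a-b\big)-\frac{b(a-b)}{4R\gamma}=\big(\sqrt R\,b-\sqrt{R+1}\,(a-b)\big)^2\ge0.
\]
Since $a_u\le T$, it follows that
\[ \sum_{u\mid M}\Lambda(u)b_u(a_u-b_u)\le4R\gamma\,TU\le\frac{\gamma+o(1)}{1-\varepsilon}\cdot\frac{x^2}{L}. \]
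Add the terms set aside in Step 2 and let $\varepsilon\to0$. \qed

\section{The lower bound}\label{s5}

The construction here is that of \cite{GLP}, applied to non-split groups as in \cite{LN}. Let $E\supseteq k$ be a Galois extension of $\Q$ over which $G$ is an inner form. Put
\[ \rho=\sqrt{R(R+1)}-R. \]
Then $0<\rho<1/2$, $\gamma=\rho^2/4R^2$ and $R+\rho^2=2R(1-\rho)$. Let $\pi_E(y,g)$ count the primes $p\le y$ which are $1$ modulo $g$ and split completely in $E$.

\begin{lemma}\label{primes}
Assume GRH, or one of the conditions on $E$ in Theorem \ref{t2}\textbf{B (2)}. For all large $y$ there is a prime $g\in[y^\rho,2y^\rho]$ with $\pi_E(y,g)\gg y^{1-\rho}/\log y$.
\end{lemma}

\begin{proof}
Under GRH, the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Se} for $E(\zeta_g)$ gives
\[ \pi_E(y,g)=\frac{\mathrm{Li}(y)}{[E(\zeta_g):\Q]}+O(\sqrt y\log(gy)). \]
As $\rho<1/2$, any prime $g$ in the interval will do.

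Otherwise we use the following case of the theorem of Murty and Murty \cite{MM}, whose statement is also reproduced in \cite[\S4]{GLP}. Suppose that $\mathcal G=\mathrm{Gal}(E/\Q)$ has a subgroup $J$ each of whose irreducible characters $\chi$ satisfies $[\mathcal G:J]\chi(1)\le4$, and that Artin's holomorphy conjecture holds for the twists of these $\chi$ by Dirichlet characters. Then for fixed $\theta<1/2$ and $C>0$,
\[
\sum_{\substack{g\le y^\theta\\ E\cap\Q(\zeta_g)=\Q}}\left|\pi_E(y,g)-\frac{\pi(y)}{[E:\Q]\varphi(g)}\right|\ll\frac{y}{(\log y)^C}.
\]
Take $\theta>\rho$ and $C=3$. Our interval contains $\gg y^\rho/\log y$ primes $g$ unramified in $E$. For one of them the error is $O(y^{1-\rho}/(\log y)^2)$, which is enough.

It remains to find $J$. Artin's conjecture holds for the twists whenever $J$ is monomial, since their $L$-functions are then Hecke $L$-functions. An abelian subgroup of index at most $4$ therefore qualifies. A group of order less than $42$ has such a subgroup unless it is $S_4$ (see \cite[\S4]{GLP}), and $S_4$ is monomial with character degrees at most $3$.

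Finally, if $\mathcal G\le S_3\wr C_2$ take $J=\mathcal G$. It has an abelian normal $3$-subgroup with quotient a $2$-group, so it is monomial \cite[V.18]{Hu}. An irreducible character of $S_3\wr C_2$ either extends some $\chi\otimes\chi$ or is induced from some $\chi\otimes\chi'$ with $\chi\ne\chi'$, where $\chi,\chi'$ are irreducible characters of $S_3$. These have degrees $1,1,2$. So the character degrees of $S_3\wr C_2$, and hence those of $J$, are at most $4$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}B.}
For almost all $p$ splitting completely in $E$, the reduction of $G$ at a prime of $k$ above $p$ is an inner form over $\F_p$. By Lang's theorem it is split. A Borel subgroup of its group of points has index $O(p^{R\rk\Phi})$ and maps onto $(\F_p^*)^{\rk\Phi}$.

Let $x=\log n$ and $L=\log x$, and apply Lemma \ref{primes} with $y=(xL)^{1/(1-\rho)}$. Then
\[ \log y\sim\frac{L}{1-\rho},\qquad\log g\sim\frac{\rho L}{1-\rho},\qquad\pi_E(y,g)\gg x. \]
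Fix $0<\varepsilon<1$ and choose $t$ of these primes so that $T=t\rk\Phi\sim(1-\varepsilon)x/(2RL)$. By strong approximation, $\Gamma$ maps onto the product of the corresponding $t$ finite groups. The product of their Borel subgroups maps onto $\F_g^T$.

This space has at least $g^{j(T-j)}$ subspaces of codimension $j=\lfloor\rho T\rfloor$. Their preimages are congruence subgroups of $\Gamma$, and for large $n$ the logarithm of their index is at most
\[ RT\log y+j\log g+O(t)\sim\frac{R+\rho^2}{1-\rho}\,TL=2RTL\sim(1-\varepsilon)x. \]
So their index is at most $n$, and
\[ \log C_n(\Gamma)\ge j(T-j)\log g\sim\rho^2T^2L\sim(1-\varepsilon)^2\gamma\,\frac{x^2}{L}. \]
Let $\varepsilon\to0$. \qed

\section{Lattices in Lie groups}\label{s6}

Let $\Delta$ be a subgroup of finite index $c$ in a group $\Gamma$. Then
\[ s_n(\Delta)\le s_{cn}(\Gamma),\qquad s_n(\Gamma)\le(cn)^{\log_2c}\,s_n(\Delta). \]
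For the second inequality, a subgroup $H$ of index at most $n$ is generated by $H\cap\Delta$ and at most $\log_2c$ of the at most $cn$ cosets of $H\cap\Delta$ in $\Gamma$. Thus the upper and lower limits of $\log s_n/\lambda(n)$ are unchanged on passing to a subgroup of finite index. The same holds for open subgroups of profinite groups.

Now let $\Gamma$ be a lattice as in Theorem \ref{t1} or \ref{t3}. By Margulis' arithmeticity theorem \cite{Ma}, $\Gamma$ and some group $G(\cO_S)$ as in Theorem \ref{t2}, of type $\Phi$, have isomorphic subgroups of finite index. If the congruence kernel is finite, then the profinite and congruence completions of $G(\cO_S)$ have isomorphic open subgroups. In that case the upper and lower limits of $\log s_n(\Gamma)/\lambda(n)$ are $\alpha_\pm(G(\cO_S))$. Theorem \ref{t3} now follows from Theorem \ref{t2}.

\subsection{Theorem \ref{t1}}

Here $S$ is the set of archimedean places, and $G$ is $k$-isotropic because $\Gamma$ is non-uniform. For isotropic groups of $S$-rank at least $2$ the congruence kernel is known to be finite; see \cite{Ra} and \cite[\S9.5]{PR}.

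No $G(k_v)$ is compact and $\cH$ is simple, so $k$ has just one archimedean place. Hence $[k:\Q]\le2$. The absolute Galois group of $k$ acts on the Dynkin diagram of $G$ through a subgroup of $S_3$, and $G$ is an inner form over the fixed field of the kernel. The Galois closure $E$ of this field over $\Q$ has its group embedded in $S_3\wr C_2$. So Theorem \ref{t2}\textbf{A} and \textbf{B (2)} apply. \qed

\section{Concluding remarks}

In Theorem \ref{t4}, the number $d(Y^\dia)$ is bounded by Lemma \ref{sylow}(i), and $|\bT(\F_q)|\le(q+1)^s$. Hence
\[ |Y^\dia|^R\ll[\bG(\F_q):Y] \]
for every subgroup $Y$, in every characteristic. This is a sharper form of \cite[Theorem 4]{LN}, where $p>3$ is assumed. Borel subgroups show that the exponent $R$ cannot be increased.

Proposition \ref{key} is reminiscent of Glauberman's $Z^*$-theorem and its analogue for odd primes, though neither is used. Linearity enters its proof only through Lemma \ref{sylow}. In Section \ref{s2}, the device of fixing the projections and then adding one factor at a time by Goursat's lemma comes from \cite{GLP} and \cite{LN}. Discarding the crowded primes is what allows us to treat $Y_p^+$ without knowing its composition factors.

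We have added nothing to the analytic side of the problem. The case $D_4(\mathbb{C})$ needs only the observation that the theorem of \cite{MM} applies to $S_3\wr C_2$. For general $k$ the lower bound still depends on GRH, as it does in \cite{LN}.

\end{document}
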